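\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumptions}

\begin{document}

\title[The Cheeger constant of the cube in high dimension]{The Cheeger constant of the cube and of other Cartesian powers in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cheeger constant of the unit cube in $\R^n$ is known only for $n\le 2$, and the classical bounds for large $n$ differ by a constant factor.
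We prove that it equals $2\pi\sqrt n-\pi-2+o(1)$.
This is a special case of a two-term expansion for the Cartesian powers of any smooth bounded domain, with coefficients determined by the first Dirichlet eigenfunction.
The main tool is a law of large numbers for Cheeger sets, with which we also show that the Cheeger set of the cube has volume $(2/e+o(1))^n$.
Finally, we identify the leading term of the Cheeger constant for the $\ell_p$ balls and the simplex.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Cheeger problem} asks for the smallest ratio of perimeter to volume among the subsets of a given domain. See \cite{parini2011} for an introduction. It is completely solved for convex planar domains \cite{kawohl2006}, but in higher dimensions explicit solutions are scarce without rotational symmetry \cite{bobkovparini}. The basic open case is the cube \cite{kawohl2016}, for which only numerical information is available already in dimension three \cite{lachand2005}. In high dimension, the same problem arises in the construction of foams \cite{alonklartag,korw} and in the study of reverse isoperimetry \cite{naor}.
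In this note we determine the Cheeger constant of the cube up to an additive error which vanishes as the dimension grows, and we do the same for the Cartesian powers of every smooth domain. After recalling the known bounds, we state this result and a companion result on the minimizing sets, and then we compare them with earlier work.

We start with some notation. Write $|E|$ for the volume of a Borel set $E\subset\R^N$ and $P(E)$ for its perimeter in $\R^N$. The \emph{Cheeger constant} and the \emph{first Dirichlet eigenvalue} of a bounded open set $U\subset\R^N$ are
\begin{equation}
h(U)\coloneqq\inf_{E\subset U,\ |E|>0}\frac{P(E)}{|E|},\qquad
\lambda(U)\coloneqq\inf_{u\in H^1_0(U)\setminus\{0\}}\frac{\int_U|\nabla u|^2}{\int_U u^2}.
\end{equation}
The first infimum is always attained, and a minimizer is called a \emph{Cheeger set} of $U$. Note that the part of $\partial E$ which lies on $\partial U$ counts toward $P(E)$.

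\begin{assumption}
The set $\Omega\subset\R^d$ is fixed, and it satisfies the following:
\begin{enumerate}[label=(\roman*)]
\item It is nonempty, bounded, open, and connected.
\item Its boundary is of class $C^\infty$.
\end{enumerate}
\end{assumption}

We abbreviate $\lambda=\lambda(\Omega)$ and let $\psi>0$ be the corresponding eigenfunction, normalized by $\int_\Omega\psi^2=1$. We also set
\begin{equation}
\beta\coloneqq\int_{\partial\Omega}|\nabla\psi|^2\dd\mathcal H^{d-1}.
\end{equation}

\begin{example}\label{ex:cube}
If $\Omega=(0,1)$, then $\Omega^n$ is the unit cube, which we denote by $Q_n$. Here $\lambda=\pi^2$, $\psi(x)=\sqrt2\sin(\pi x)$, and $\beta=4\pi^2$. Moreover, $\int_0^1\psi^2\log\psi^2=1-\log 2$.
\end{example}

\subsection{Known bounds on the Cheeger constant}
The following classical results describe the relation between $h$ and $\lambda$, as well as the minimizers in the convex case.

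\begin{theorem}\label{th:known}
Let $U\subset\R^N$ be a bounded open set.
\begin{enumerate}
\item \cite{cheeger} It holds that $h(U)\le 2\sqrt{\lambda(U)}$.
\item \cite{parini2017,brasco} If $U$ is convex, then $h(U)\ge\frac2\pi\sqrt{\lambda(U)}$.
\item \cite{altercaselles} If $U$ is convex, then its Cheeger set is unique up to null sets, and it is convex.
\end{enumerate}
\end{theorem}

Since $\lambda(\Omega^n)=n\lambda$, part (1) gives
\begin{equation}\label{eq:cheeger}
h(\Omega^n)\le 2\sqrt{n\lambda},\qquad n\in\N.
\end{equation}
For the cube one knows $h(Q_1)=2$ and $h(Q_2)=2+\sqrt\pi$. For large $n$, the Euclidean isoperimetric inequality gives a better lower bound than part (2), and one arrives at
\begin{equation}\label{eq:known}
(1-o(1))\sqrt{2\pi e\,n}\le h(Q_n)\le 2\pi\sqrt n .
\end{equation}
The two constants are approximately $4.13$ and $6.28$. We are not aware of an earlier determination of the leading coefficient.

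\subsection{A two-term expansion}
The main result of this note identifies both the leading term of $h(\Omega^n)$ and the next one. Convexity is not required.

\begin{theorem}\label{th:main}
As $n\to\infty$,
\begin{equation}\label{eq:main}
h(\Omega^n)=2\sqrt{n\lambda}-\frac{\pi+2}{4}\cdot\frac{\beta}{\lambda}+o(1).
\end{equation}
In particular, the Cheeger constant of the unit cube satisfies
\begin{equation}\label{eq:cube}
h(Q_n)=2\pi\sqrt n-\pi-2+o(1).
\end{equation}
\end{theorem}

By Hadamard's formula, moving $\partial\Omega$ outward by a small distance $\varepsilon$ lowers $\lambda$ by about $\beta\varepsilon$. Thus \eqref{eq:main} says that Cheeger's inequality \eqref{eq:cheeger} becomes an equality, up to $o(1)$, once the eigenvalue is computed on the neighborhood of $\Omega$ of radius $(\pi+2)/(4\sqrt{n\lambda})$. The number $(\pi+2)/4$ comes from a one-dimensional boundary layer which is the same for all domains. The result is asymptotic, and we make no claim about the exact value of $h(Q_n)$ for a fixed $n\ge3$.

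\begin{remark}
Together, \eqref{eq:cheeger} and \eqref{eq:main} imply that
\[
\lambda(\Omega)=\sup_{n\in\N}\frac{h(\Omega^n)^2}{4n}.
\]
The optimal constant in the $L^2$ Poincar\'e inequality on $\Omega$ is therefore characterized by the $L^1$ Poincar\'e inequalities on all of the powers $\Omega^n$, although no single one of these determines it in general.
\end{remark}

\subsection{A law of large numbers for Cheeger sets}
The proof of Theorem \ref{th:main} needs some information on the minimizers. The next theorem shows that, for all but an exponentially small fraction of the points of a Cheeger set, the empirical distribution of the coordinates is close to $\psi^2\dd x$.

\begin{theorem}\label{th:LLN}
For each $n$, let $C_n$ be any Cheeger set of $\Omega^n$. For every continuous $f:\overline\Omega\to\R$ and $\delta>0$, there exists $c>0$ such that, for all large $n$,
\begin{equation}\label{eq:LLN}
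\bigg|\bigg\{x\in C_n:\ \Big|\frac1n\sum_{i=1}^nf(x_i)-\int_\Omega f\psi^2\Big|>\delta\bigg\}\bigg|\le e^{-cn}|C_n|.
\end{equation}
If $\Omega$ is convex, then also
\begin{equation}\label{eq:volume}
\lim_{n\to\infty}\frac1n\log|C_n|=-\int_\Omega\psi^2\log\psi^2 .
\end{equation}
In particular, the Cheeger set of the unit cube satisfies $|C_n|^{1/n}\to 2/e$.
\end{theorem}

Theorem \ref{th:main} relies on \eqref{eq:LLN} but not on \eqref{eq:volume}. The usual way to bound a Cheeger constant from below is to find a vector field of length at most one whose divergence is large everywhere. The field which we construct has the required divergence only at those points where the coordinates far from $\partial\Omega$ are suitably distributed. By \eqref{eq:LLN}, the other points may be ignored.

The proof of \eqref{eq:volume} uses a dimension-free comparison between $h$ and $2\sqrt\lambda$ for convex sets. The same comparison applies to bodies which are not products, and it yields the leading term of the Cheeger constant of the $\ell_p$ balls and of the simplex. See Theorem \ref{th:lp}.

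\begin{remark}
If $\Omega$ is convex, then $C_n$ is invariant under permutations of the coordinates, by uniqueness. It then follows from \eqref{eq:LLN} and \cite[Proposition 2.2]{sznitman} that any fixed number of coordinates of a uniform random point of $C_n$ are asymptotically independent, each with density $\psi^2$. For the cube this density is $2\sin^2(\pi x)$.
\end{remark}

\subsection{Related literature}
The upper bound in \eqref{eq:known} underlies the construction by Alon and Klartag \cite{alonklartag} of small spines of the torus, following work of Kindler, O'Donnell, Rao, and Wigderson \cite{korw} based on the density $\prod_i2\sin^2(\pi x_i)$. Our upper bound also uses a product density, but one which is modified near the boundary and does not vanish there. Naor \cite{naor} studies Cheeger sets of high-dimensional convex bodies in connection with Lipschitz extension, and his results give the order of magnitude of the Cheeger constant of every $\ell_p$ ball.

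Ftouhi \cite{ftouhi} observed that Euclidean balls saturate Cheeger's inequality as the dimension tends to infinity; see also \cite{briani}. Pratelli and Saracco \cite{pratellisaracco} compare the Cheeger constant of a cylinder with that of its base, which is the effect of one additional factor. The relative version of the problem, in which the boundary of the domain is not counted, behaves quite differently under products: By a theorem of Bobkov and Houdr\'e \cite{bobkovhoudre}, the relative Cheeger constant of $\Omega^n$ stays within a universal factor of that of $\Omega$.

Several of our tools are classical. Lower bounds by vector fields are the easy half of the continuous max-flow min-cut theorem \cite{strang}, and Grieser \cite{grieser} discusses them alongside their counterparts for eigenvalues. The proof of \eqref{eq:LLN} is an $L^1$ version of the localization argument behind Agmon's decay estimates \cite{agmon}. The eigenvalue asymptotics in Section \ref{se:lp} are a hard-constraint analogue of the Laplace principle for Feynman--Kac semigroups of Lacker and Yeung \cite{lackeryeung}. As in that paper, one bound comes from product measures and the law of large numbers. For the other we use the superadditivity of Fisher information \cite{carlen}.

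\subsection{Organization of the paper}
Section \ref{se:main} establishes the estimate \eqref{eq:LLN} and then Theorem \ref{th:main}. Section \ref{se:convex} contains the comparison for convex sets and completes the proof of Theorem \ref{th:LLN}. The $\ell_p$ balls and the simplex are treated in Section \ref{se:lp}.

\section{The expansion of $h(\Omega^n)$}\label{se:main}

From now on, $c$ and $M$ denote positive constants which do not depend on $n$ and may change from line to line. We use two standard facts about a bounded open set $U\subset\R^N$. First, by the coarea formula, every nonnegative $u\in BV(\R^N)$ which vanishes outside $U$ satisfies
\begin{equation}\label{eq:BV}
h(U)\int_Uu\le|Du|(\R^N).
\end{equation}
Second, by the divergence theorem, every set $E\subset U$ of finite perimeter and every Lipschitz vector field $V$ on $\overline U$ satisfy
\begin{equation}\label{eq:div}
\int_E\dv V\le\int|V|\dd|D\mathbf 1_E|.
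\end{equation}

For $\varepsilon>0$, let $\Omega_\varepsilon=\{x:\dist(x,\Omega)<\varepsilon\}$, and let $\Omega_0=\Omega$. Write $\lambda_\varepsilon$ and $\psi_\varepsilon$ for the first eigenvalue and the normalized positive eigenfunction of $\Omega_\varepsilon$, and define
\[
q_\varepsilon\coloneqq-\nabla\psi_\varepsilon/\psi_\varepsilon,\qquad\rho_\varepsilon\coloneqq\dist(\cdot,\partial\Omega_\varepsilon).
\]
The first lemma records the consequences of elliptic regularity which we need.

\begin{lemma}\label{le:elliptic}
As $\varepsilon\downarrow0$, we have $\lambda_\varepsilon=\lambda-\beta\varepsilon+O(\varepsilon^2)$, and $q_\varepsilon\to q_0$ locally uniformly in $\Omega$. There is a constant $M$ such that, for all small $\varepsilon\ge0$, the following hold in $\Omega_\varepsilon$:
\begin{gather}
|q_\varepsilon|\le\rho_\varepsilon^{-1}+M,\label{eq:qbound}\\
\nabla q_\varepsilon=q_\varepsilon\otimes q_\varepsilon+B_\varepsilon,\quad\text{where}\quad\tr B_\varepsilon=\lambda_\varepsilon,\quad|B_\varepsilon|\le M(1+|q_\varepsilon|).\label{eq:Dq}
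\end{gather}
\end{lemma}
\begin{proof}
For small $\varepsilon$ we have $\Omega_\varepsilon=\Phi_\varepsilon(\Omega)$, where $\Phi_\varepsilon=\mathrm{id}+\varepsilon\nu$ and $\nu$ is a smooth extension of the outer unit normal. Since $\lambda$ is simple, $\lambda_\varepsilon$ is smooth in $\varepsilon$, and its derivative at $0$ is $-\beta$ by Hadamard's formula; see \cite[Chapter 5]{henrotpierre}. By the Schauder estimates, $\psi_\varepsilon\circ\Phi_\varepsilon\to\psi$ in $C^2(\overline\Omega)$. This proves the first sentence. Together with Hopf's lemma, it also shows that $|\nabla^2\psi_\varepsilon|\le M$ and $\psi_\varepsilon+|\nabla\psi_\varepsilon|\ge c$ on $\overline{\Omega_\varepsilon}$, uniformly in small $\varepsilon$.

Now \eqref{eq:Dq} holds with $B_\varepsilon=-\nabla^2\psi_\varepsilon/\psi_\varepsilon$, because $c/\psi_\varepsilon\le1+|q_\varepsilon|$. The bound \eqref{eq:qbound} is clear away from the boundary. Near the boundary, if $a\ge c$ is the value of $|\nabla\psi_\varepsilon|$ at the closest boundary point, then $\psi_\varepsilon=a\rho_\varepsilon+O(\rho_\varepsilon^2)$ and $|\nabla\psi_\varepsilon|=a+O(\rho_\varepsilon)$, which gives \eqref{eq:qbound}.
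\end{proof}

We can now prove the first half of Theorem \ref{th:LLN}. The second half is postponed to Section \ref{se:convex}.

\medskip

\noindent\textbf{Proof of the estimate \eqref{eq:LLN} of Theorem \ref{th:LLN}.}
By uniform approximation and subtraction of a constant, we may assume that $f$ is smooth and Lipschitz on $\R^d$ and that $\int_\Omega f\psi^2=0$. Let $h=h(\Omega^n)$, and define
\[
F(x)=\frac1n\sum_{i=1}^nf(x_i),\qquad m(t)=|C_n\cap\{F>t\}|.
\]
Since $\delta$ is arbitrary and $f$ may be replaced by $-f$, it suffices to show that $m(2\delta)\le e^{-cn}|C_n|$ for large $n$.

We first find a vector field whose divergence exceeds $h$ on $\{F\ge\delta\}$. Let $\lambda_{\gamma,\varepsilon}$ be the lowest Dirichlet eigenvalue of $-\Delta-\gamma f$ on $\Omega_\varepsilon$. It is continuous at $\varepsilon=0$, and first-order perturbation theory gives $\lambda_{\gamma,0}=\lambda+O(\gamma^2)$, because $\int_\Omega f\psi^2=0$. We may therefore fix $\gamma>0$, and then $\varepsilon>0$, such that
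\[
\lambda'\coloneqq\lambda_{\gamma,\varepsilon}+\gamma\delta>\lambda .
\]
Let $\zeta>0$ be the corresponding eigenfunction. The field $q=-\nabla\zeta/\zeta$ is smooth in a neighborhood of $\overline\Omega$, and $\dv q=|q|^2+\lambda_{\gamma,\varepsilon}+\gamma f$. Define
\[
Z(x)=(q(x_1),\dots,q(x_n)),\qquad\omega=\sqrt{n\lambda'},\qquad V=\frac{2\omega Z}{\omega^2+|Z|^2}.
\]
Then $|V|\le1$, and the block diagonal matrix $\nabla Z$ has operator norm at most $M$. On $\{F\ge\delta\}$ we have $\dv Z\ge|Z|^2+\omega^2$, and so
\begin{equation}\label{eq:surplus}
\dv V=\frac{2\omega\dv Z}{\omega^2+|Z|^2}-\frac{4\omega\langle\nabla Z\,Z,Z\rangle}{(\omega^2+|Z|^2)^2}\ge2\omega-\frac M\omega\ge h+c\sqrt n
\end{equation}
for large $n$. The last step uses \eqref{eq:cheeger} and $\lambda'>\lambda$.

We next use the minimality of $C_n$. Let $w:\R^{nd}\to[0,1]$ be Lipschitz. Apply \eqref{eq:BV} to $(1-w)\mathbf 1_{C_n}$ and subtract the identity $h|C_n|=P(C_n)$. This yields
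\[
\int w\dd|D\mathbf 1_{C_n}|\le h\int_{C_n}w+\int_{C_n}|\nabla w|.
\]
On the other hand, \eqref{eq:div} applied to $wV$ gives
\[
\int_{C_n}w\dv V\le\int w\dd|D\mathbf 1_{C_n}|+\int_{C_n}|\nabla w|.
\]
If $w$ vanishes on $\{F<\delta\}$, these two inequalities and \eqref{eq:surplus} imply
\[
c\sqrt n\int_{C_n}w\le2\int_{C_n}|\nabla w|.
\]
Take $w=\min\{1,(F-t)_+/\tau\}$ with $t\ge\delta$ and $\tau>0$. Since $|\nabla F|\le M/\sqrt n$, we obtain $m(t+\tau)\le M(n\tau)^{-1}m(t)$. With $\tau=2M/n$ this reads $m(t+\tau)\le m(t)/2$. Iterating $\lfloor\delta/\tau\rfloor$ times completes the proof. \hfill\qed

\medskip

Both bounds in Theorem \ref{th:main} rest on one elementary inequality, which compares a Euclidean norm with a sum over the coordinates. For $\eta\in[0,1/4]$ and $y\ge0$, define
\begin{equation}
G_\eta(y)\coloneqq\begin{cases}y&\text{if }y\le\eta,\\ \eta+2\big(\sqrt{1+y-\eta}-1\big)&\text{if }y\ge\eta.\end{cases}
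\end{equation}
This function is increasing, concave, and $1$-Lipschitz, with $G_\eta(0)=0$. It satisfies
\begin{equation}\label{eq:G}
y-\tfrac14y^2\le G_0(y)\le G_\eta(y)\le\min\{y,\,G_0(y)+\eta\}.
\end{equation}
We say that $(y_1,\dots,y_n)\in[0,\infty)^n$ is \emph{$\eta$-diffuse} if $\sum_{i:\,y_i\le\eta}y_i\ge1-\eta$.

\begin{lemma}\label{le:diffuse}
Let $(y_1,\dots,y_n)$ be $\eta$-diffuse, and let $R=(\sum_iy_i)^{1/2}$. Then $R^2-y_i\ge1-2\eta$ for every $i$, and
\begin{equation}\label{eq:additive}
2R\le1+\sum_{i=1}^nG_\eta(y_i).
\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be the sum of those $y_i$ which are at most $\eta$, and let $Y$ be the sum of the others. Removing one index lowers $X$ by at most $\eta$, which proves the first claim. If $Y=0$, then \eqref{eq:additive} reads $2\sqrt X\le1+X$. Otherwise $Y>\eta$. Put $a=X-1+\eta\ge0$ and $b=1+Y-\eta\ge1$, so that $R^2=a+b$. As $G_\eta$ is subadditive,
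\[
1+\sum_{i=1}^nG_\eta(y_i)\ge1+X+G_\eta(Y)=a+2\sqrt b\ge2\sqrt{a+b}.\qedhere
\]
\end{proof}

The hypothesis of Lemma \ref{le:diffuse} will be checked in the same way in both bounds.

\begin{lemma}\label{le:typical}
Let $\eta\in(0,1/4]$. Suppose $y=y^{(n)}:\Omega\to[0,\infty)$ are functions such that $ny\to|q_0|^2/\lambda$ locally uniformly in $\Omega$. Then there is a continuous $f:\overline\Omega\to\R$ with $\int_\Omega f\psi^2>1-\eta/2$ such that, for all large $n$, the vector $(y(x_1),\dots,y(x_n))$ is $\eta$-diffuse at every point of
\[
A_n\coloneqq\Big\{x\in\Omega^n:\ \frac1n\sum_{i=1}^nf(x_i)\ge1-\frac\eta2\Big\}.
\]
\end{lemma}
\begin{proof}
We have $\int_\Omega|q_0|^2\psi^2=\lambda$. Hence $f=\chi|q_0|^2/\lambda$ has the required integral for a suitable continuous $\chi:\Omega\to[0,1]$ with compact support. On the support of $\chi$, for large $n$, we have both $y\le\eta$ and $ny\ge f-\eta/2$. Sum the latter inequality over those $i$ for which $x_i$ lies in this support.
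\end{proof}

Our last lemma solves the boundary layer problem, in a dual form (1) and a primal form (2). Define
\begin{equation}
\ell_*\coloneqq\frac{\pi+2}4,\qquad\Psi_\eta(y)\coloneqq\Big(1+\frac y{1-2\eta}\Big)\big(G_\eta(y)+\eta y^2\big).
\end{equation}

\begin{lemma}\label{le:layer}
The following hold:
\begin{enumerate}
\item For each $\ell>\ell_*$, there exist $\eta\in(0,1/4]$, $r_1>1/\ell$, and an increasing $C^1$ function $\varphi:[0,r_1]\to[0,\infty)$ such that
\[
r^2\varphi'(r)=\Psi_\eta(\varphi(r)^2),\qquad\varphi(r)=r+O(r^3),\qquad\varphi'(r)=1+O(r^2).
\]
\item For each $\ell<\ell_*$, there exist $\eta\in(0,1/4]$, $T>0$, and a Lipschitz function $v:[0,T]\to(0,\infty)$ such that $v(T)=T$ and
\begin{equation}\label{eq:layer}
v(0)^2+\int_0^Tv^2\,G_\eta\big((v'/v)^2\big)\dd s-T\le-\ell .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For $\theta\in(0,\pi/2]$, let $\Sigma(\theta)=\frac12\big(\cot\frac\theta2+\theta\big)$. Then $\Sigma(\pi/2)=\ell_*$ and $\Sigma(\theta)=\theta^{-1}+O(\theta)$. For $\theta<\pi/2$,
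\begin{equation}\label{eq:Sigma}
\Sigma'(\theta)=-\frac{\cos\theta}{2(1-\cos\theta)}=-\frac1{G_0(\tan^2\theta)}.
\end{equation}

(1) By \eqref{eq:G}, for $y\le1$ we have $|\Psi_\eta(y)-y|\le3y^2$ and $\Psi_\eta(y)\ge3y/4$. For $y\ge1$ we have $\Psi_\eta(y)\ge G_0(1)y$. Hence $|y^{-1}-\Psi_\eta(y)^{-1}|\le4\min\{1,y^{-1}\}$. By dominated convergence,
\[
\ell_\eta\coloneqq\int_0^\infty\Big(\frac1{s^2}-\frac1{\Psi_\eta(s^2)}\Big)\dd s
\]
tends to $\ell_0$ as $\eta\downarrow0$. Since $\Psi_0(y)=(1+y)G_0(y)$, the substitution $s=\tan\theta$ and \eqref{eq:Sigma} give
\[
\ell_0=\lim_{\theta\downarrow0}\big(\cot\theta-\Sigma(\theta)+\Sigma(\pi/2)\big)=\ell_* .
\]
Fix $\eta>0$ with $0<\ell_\eta<\ell$, and fix $r_1\in(1/\ell,1/\ell_\eta)$. The function
\[
H(t)\coloneqq\ell_\eta+\int_t^\infty\frac{\mathrm ds}{\Psi_\eta(s^2)}=\frac1t+\int_0^t\Big(\frac1{s^2}-\frac1{\Psi_\eta(s^2)}\Big)\dd s
\]
is a decreasing $C^1$ diffeomorphism from $(0,\infty)$ onto $(\ell_\eta,\infty)$, and $H(t)=t^{-1}+O(t)$. Define $\varphi(0)=0$ and $\varphi(r)=H^{-1}(1/r)$. Then $\varphi(r)=r+O(r^3)$. Differentiating $H(\varphi(r))=1/r$ gives the differential equation, and the estimate on $\varphi'$ follows from it.

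(2) Let $\tau>0$ be small, and let $S=\Sigma(\tau)-\Sigma(\frac\pi2-\tau)$. For $s\in[0,S]$, define $\theta(s)\in[\tau,\frac\pi2-\tau]$ and $v(s)$ by
\[
s=\Sigma(\theta(s))-\Sigma(\tfrac\pi2-\tau),\qquad v(s)=\frac1{2\sin(\theta(s)/2)}.
\]
By \eqref{eq:Sigma}, $\theta'=-G_0(\tan^2\theta)$, and so $v'/v=-\frac12\cot(\theta/2)\,\theta'=\tan\theta$. Changing variables,
\[
\int_0^Sv^2\,G_0\big((v'/v)^2\big)\dd s=\int_\tau^{\pi/2-\tau}\frac{\mathrm d\theta}{4\sin^2(\theta/2)}=\frac1\tau-\frac12+O(\tau).
\]
We also have
\[
v(0)^2=\tfrac12+O(\tau),\qquad S=\tau^{-1}-\ell_*+O(\tau),\qquad v(S)=S+\ell_*+O(\tau).
\]
Let $T=2S$, and extend $v$ affinely to $[S,T]$ so that $v(T)=T$. As $G_0(y)\le y$, this interval contributes at most
\[
\int_S^T(v')^2\dd s=\frac{(2S-v(S))^2}S=S-2\ell_*+O(\tau).
\]
For $\eta=0$, the left-hand side of \eqref{eq:layer} is thus at most $\tau^{-1}-S-2\ell_*+O(\tau)=-\ell_*+O(\tau)$. Choose first $\tau$ and then $\eta$ small, using $G_\eta\le G_0+\eta$.
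\end{proof}

\noindent\textbf{Proof of the lower bound in Theorem \ref{th:main}.}
Fix $\ell>\ell_*$, and let $\eta$, $r_1$, and $\varphi$ be as in Lemma \ref{le:layer}(1). The radial map $\Theta(\xi)=\varphi(|\xi|)\,\xi/|\xi|$, with $\Theta(0)=0$, is $C^1$ on the ball $\{|\xi|\le r_1\}$ of $\R^d$. It satisfies
\begin{equation}\label{eq:Theta}
\nabla\Theta(\xi)=I+O(|\xi|^2),\qquad\nabla\Theta(\xi)\,\xi=\varphi'(|\xi|)\,\xi,\qquad c|\xi|\le|\Theta(\xi)|\le M|\xi|.
\end{equation}
Define
\[
\varepsilon=\frac\ell{\sqrt{n\lambda}},\qquad\omega=\sqrt{n\lambda_\varepsilon},\qquad\xi=\frac{q_\varepsilon}\omega.
\]
On $\overline\Omega$ we have $\rho_\varepsilon\ge\varepsilon$, so \eqref{eq:qbound} gives $|\xi|\le1/\ell+o(1)<r_1$ for large $n$. We may therefore define, on $\overline\Omega$,
\[
z=\Theta(\xi),\qquad y=|z|^2 .
\]
Note that $y\le M$, and that $ny\to|q_0|^2/\lambda$ locally uniformly in $\Omega$. Let $A_n$ be the set provided by Lemma \ref{le:typical}.

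By \eqref{eq:Dq}, \eqref{eq:Theta}, and the chain rule,
\[
\nabla z=\omega\,\varphi'(|\xi|)\,\xi\otimes\xi+\nabla\Theta(\xi)\,\frac{B_\varepsilon}\omega .
\]
The matrix $B_\varepsilon/\omega$ has trace $\omega/n$ and norm at most $M(\sqrt y+\omega^{-1})$. In particular, $|\nabla z|\le M\omega$. Since $z$ is parallel to $\xi$ and $|\xi|^2\varphi'(|\xi|)=\Psi_\eta(y)$, we find
\begin{equation}\label{eq:z}
\begin{split}
\dv z&=\frac\omega n+\omega\,\Psi_\eta(y)+O\big(y^{3/2}+y/\omega\big),\\
\langle\nabla z\,z,z\rangle&=\omega\,y\,\Psi_\eta(y)+O\big(y^{3/2}+y/\omega\big).
\end{split}
\end{equation}

On $\overline\Omega{}^n$, write $y_i=y(x_i)$, and define
\[
Z(x)=(z(x_1),\dots,z(x_n)),\qquad R=|Z|,\qquad V=\frac Z{\max\{R,1/2\}}.
\]
The field $V$ is Lipschitz, with $|V|\le1$ and $|\dv V|\le Mn^{3/2}$. On $A_n$ we have $R^2\ge1-\eta>1/4$, and \eqref{eq:z} gives
\begin{align*}
\dv V&=\frac1R\sum_{i=1}^n\Big(\dv z(x_i)-\frac{\langle\nabla z\,z,z\rangle(x_i)}{R^2}\Big)\\
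&\ge\frac\omega R\bigg[1+\sum_{i=1}^n\Big(\Psi_\eta(y_i)\Big(1-\frac{y_i}{R^2}\Big)-\frac{My_i^{3/2}}\omega-\frac{My_i}{\omega^2}\Big)\bigg].
\end{align*}
The first claim of Lemma \ref{le:diffuse} implies $1-y_i/R^2\ge\big(1+y_i/(1-2\eta)\big)^{-1}$, so that
\[
\Psi_\eta(y_i)\Big(1-\frac{y_i}{R^2}\Big)\ge G_\eta(y_i)+\eta y_i^2 .
\]
By the arithmetic-geometric mean inequality, the two error terms add up to at most $\eta y_i^2+My_i/n$. Moreover, $y_i\le MG_\eta(y_i)$ because $y$ is bounded. Using \eqref{eq:additive}, we conclude that
\[
\dv V\ge\Big(1-\frac Mn\Big)\frac\omega R\Big(1+\sum_{i=1}^nG_\eta(y_i)\Big)\ge2\omega\Big(1-\frac Mn\Big)\qquad\text{on }A_n .
\]

Now let $C_n$ be a Cheeger set of $\Omega^n$. By \eqref{eq:LLN}, we have $|C_n\setminus A_n|\le e^{-cn}|C_n|$ for large $n$. Hence \eqref{eq:div} yields
\[
h(\Omega^n)=\frac{P(C_n)}{|C_n|}\ge2\omega\Big(1-\frac Mn\Big)(1-e^{-cn})-Mn^{3/2}e^{-cn}=2\omega-o(1).
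\]
Finally, Lemma \ref{le:elliptic} shows that
\[
2\omega=2\sqrt{n\big(\lambda-\beta\varepsilon+O(\varepsilon^2)\big)}=2\sqrt{n\lambda}-\frac{\ell\beta}\lambda+o(1).
\]
Letting $\ell\downarrow\ell_*$ gives $\liminf_n\big(h(\Omega^n)-2\sqrt{n\lambda}\big)\ge-\ell_*\beta/\lambda$. \hfill\qed

\medskip

\noindent\textbf{Proof of the upper bound in Theorem \ref{th:main}.}
Fix $\ell<\ell_*$, and let $\eta$, $T$, and $v$ be as in Lemma \ref{le:layer}(2). This time, let $\omega=\sqrt{n\lambda}$ and $\rho=\rho_0$. Near $\partial\Omega$ we may write $\psi=a\rho$, where $a$ is positive and smooth up to the boundary, and $a=|\nabla\psi|$ on $\partial\Omega$. For large $n$, define a positive Lipschitz function on $\overline\Omega$ by
\[
u=\begin{cases}a\,v(\omega\rho)/\omega&\text{in the layer }L=\{\rho\le T/\omega\},\\ \psi&\text{elsewhere}.\end{cases}
\]
Let $y=|\nabla u|^2/(\omega u)^2$. Outside $L$ we have $ny=|q_0|^2/\lambda$, and in $L$ we have $y=(v'/v)^2(\omega\rho)+O(\omega^{-1})$ almost everywhere. In view of \eqref{eq:qbound}, it follows that $y\le M$. Also, $\int_\Omega u^2=1+O(\omega^{-3})$.

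Let $g=u^2/\int_\Omega u^2$, and let $X_1,\dots,X_n$ be independent with density $g$. Put $R=(\sum_iy(X_i))^{1/2}$. Apply \eqref{eq:BV} to the function $\prod_ig(x_i)$, extended by zero outside $\Omega^n$. Its total variation has an interior part and a jump part, and we get
\[
h(\Omega^n)\le2\omega\,\mathbb E[R]+n\int_{\partial\Omega}g .
\]
Let $f$ and $A_n$ be as in Lemma \ref{le:typical}. Since $\int_\Omega fg\to\int_\Omega f\psi^2>1-\eta/2$, Hoeffding's inequality shows that $(X_1,\dots,X_n)\in A_n$ with probability at least $1-e^{-cn}$. Use \eqref{eq:additive} on this event and $R\le M\sqrt n$ on its complement. The result is
\begin{equation}\label{eq:upper}
h(\Omega^n)\le\omega+\frac n\omega\cdot\frac{\mathcal F}{\int_\Omega u^2}+o(1),\qquad\text{where}\quad\mathcal F\coloneqq\int_\Omega\omega^2u^2G_\eta(y)+\omega\int_{\partial\Omega}u^2 .
\end{equation}

It remains to estimate $\mathcal F$. Integrate over $L$ in normal coordinates, whose Jacobian is $1+O(\rho)$. As $G_\eta$ is $1$-Lipschitz and $G_\eta(y)\le y$, we have
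\begin{align*}
\int_{\Omega\setminus L}\omega^2u^2G_\eta(y)&\le\int_{\Omega\setminus L}|\nabla\psi|^2=\lambda-\frac{\beta T}\omega+O(\omega^{-2}),\\
\int_L\omega^2u^2G_\eta(y)&=\frac\beta\omega\int_0^Tv^2\,G_\eta\big((v'/v)^2\big)\dd s+O(\omega^{-2}),\\
\omega\int_{\partial\Omega}u^2&=\frac\beta\omega\,v(0)^2 .
\end{align*}
By \eqref{eq:layer}, $\mathcal F\le\lambda-\ell\beta/\omega+O(\omega^{-2})$. Since $n=\omega^2/\lambda$, the bound \eqref{eq:upper} becomes
\[
h(\Omega^n)\le2\sqrt{n\lambda}-\frac{\ell\beta}\lambda+o(1).
\]
Letting $\ell\uparrow\ell_*$ completes the proof of \eqref{eq:main}, and \eqref{eq:cube} follows from Example \ref{ex:cube}. \hfill\qed

\section{A comparison theorem for convex sets}\label{se:convex}

To bound the volume of a Cheeger set from below, we enlarge it slightly to a set whose eigenvalue is not much larger than $h^2/4$. This can be done in any convex set, with constants which do not depend on the dimension.

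\begin{theorem}\label{th:convex}
Let $K\subset\R^N$ be a bounded open convex set which contains a ball of radius $r$. Let $C$ be its Cheeger set, and let $h=h(K)$. For each $s\in(0,1)$, there is an open set $U\subset K$ such that
\begin{equation}\label{eq:convex}
|U|\le\exp\Big(\frac{s\,hr}{1-s}\Big)|C|,\qquad\lambda(K)\le\lambda(U)\le\frac1{(1-s)^2}\Big(\frac{h^2}4+\frac{\pi^2}{s^2r^2}\Big).
\end{equation}
\end{theorem}
\begin{proof}
We may assume that the ball is centered at the origin and, by Theorem \ref{th:known}(3), that $C$ is open and convex. Let $U_0=(1-s)C$, and let $U_t$ be its open $t$-neighborhood. By convexity, $U_t\subset K$ for $0\le t\le b\coloneqq sr$.

By Steiner's formula, $m(t)=|U_t|$ is a polynomial with $m'(t)=P(U_t)$. By the Brunn--Minkowski inequality, $k=m'/m$ is nonincreasing. Together with the definition of $h$, this gives
\[
h\le k(t)\le k(0)=\frac h{1-s},\qquad0\le t\le b .
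\]
Take $U=U_b$. The volume bound follows by integrating $m'\le k(0)m$.

For the eigenvalue bound, let $\sigma(t)=\sin(\pi t/b)$. Define $u\in H^1_0(U)$ by $u(x)=\sigma(t)/\sqrt{m(t)}$, where $t=\dist(x,U_0)$. The coarea formula gives $\int_Uu^2=\int_0^bk\sigma^2\dd t$ and, after an integration by parts,
\[
\int_U|\nabla u|^2=\int_0^bk\Big(\sigma'-\frac{k\sigma}2\Big)^2\dd t=\int_0^b\Big(k(\sigma')^2+\frac{k^3\sigma^2}4+kk'\sigma^2\Big)\dd t .
\]
The last term is nonpositive, and $\int_0^b(\sigma')^2\dd t=(\pi/b)^2\int_0^b\sigma^2\dd t$. Hence
\[
\lambda(U)\le\frac{k(0)^2}4+\frac{k(0)}h\cdot\frac{\pi^2}{b^2},
\]
which implies the claim.
\end{proof}

\noindent\textbf{Proof of the limit \eqref{eq:volume} of Theorem \ref{th:LLN}.}
For the upper bound, let $\delta>0$ and $f=\log(\psi^2+\delta)$. By \eqref{eq:LLN}, for large $n$, at least half of $C_n$ lies in the set where $\frac1n\sum_if(x_i)\ge\int_\Omega\psi^2\log\psi^2-\delta$. By Markov's inequality, this set has volume at most
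\[
\exp\Big(n\delta-n\int_\Omega\psi^2\log\psi^2\Big)\big(1+\delta|\Omega|\big)^n .
\]
Take logarithms, divide by $n$, and send $n\to\infty$ and then $\delta\to0$.

For the lower bound, fix $s\in(0,1)$ and apply Theorem \ref{th:convex} to $K=\Omega^n$, with $r$ the inradius of $\Omega$. In view of \eqref{eq:cheeger}, we obtain an open set $U\subset\Omega^n$ with
\[
|U|\le e^{M\sqrt n}|C_n|,\qquad\lambda(U)\le(1-s)^{-2}n\lambda+M .
\]
Let $p_t$ be the Dirichlet heat kernel of $\Omega$, and let $k_t(x)=e^{t\lambda}p_t(x,x)$. The number $e^{-t\lambda(U)}$ is at most the trace of the Dirichlet heat semigroup of $U$, whose kernel is dominated by that of $\Omega^n$. For $t,\tau>0$, H\"older's inequality therefore gives
\[
e^{-t(\lambda(U)-n\lambda)}\le\int_U\prod_{i=1}^nk_t(x_i)\dd x\le|U|^{\tau/(1+\tau)}\,\|k_t\|_{L^{1+\tau}(\Omega)}^n .
\]
Sending $n\to\infty$ and then $s\to0$, we find
\[
\liminf_{n\to\infty}\frac1n\log|C_n|\ge-\frac1\tau\log\int_\Omega k_t^{1+\tau}.
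\]
The functions $k_t$ are bounded, and by the eigenfunction expansion they decrease to $\psi^2$ as $t\to\infty$. We may thus replace $k_t$ by $\psi^2$. As $\tau\to0$, the right-hand side then converges to $-\int_\Omega\psi^2\log\psi^2$. The statement on the cube follows from Example \ref{ex:cube}. \hfill\qed

\section{Beyond products: the $\ell_p$ balls and the simplex}\label{se:lp}

We finally show that the leading term of Theorem \ref{th:main} has a counterpart when the coordinates are tied together by a moment constraint. Fix $p\in[1,\infty)$, and let $J$ be either $\R$ or $(0,\infty)$. Define
\begin{gather*}
B_{p,J}^n\coloneqq\Big\{x\in J^n:\ \sum_{i=1}^n|x_i|^p<1\Big\},\\
\Lambda\coloneqq\inf\Big\{\int_J(u')^2:\ u\in H^1_0(J),\ \int_Ju^2=1,\ \int_J|t|^pu(t)^2\dd t\le1\Big\}.
\end{gather*}
Note that $\Lambda>0$. Indeed, an admissible $u$ satisfies $\int_{J\cap[-2,2]}u^2\ge1/2$, while $\|u\|_\infty^2\le2\|u'\|_2$.

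\begin{theorem}\label{th:lp}
As $n\to\infty$,
\[
\lambda(B^n_{p,J})=(\Lambda+o(1))\,n^{1+2/p},\qquad h(B^n_{p,J})=\big(2\sqrt\Lambda+o(1)\big)\,n^{1/2+1/p}.
\]
\end{theorem}
\begin{proof}
Let $K_n=n^{1/p}B^n_{p,J}$. By scaling, we must show that $\lambda(K_n)/n\to\Lambda$ and $h(K_n)/\sqrt n\to2\sqrt\Lambda$.
\begin{itemize}
\item \emph{Lower bound on the eigenvalue.} Let $w\in C_c^\infty(K_n)$ with $\int w^2=1$. Let $g_i$ and $e_i$ be the functions on $J$ obtained by integrating $w^2$ and $(\partial_iw)^2$ over all variables but the $i$th. Let $\bar g$ and $\bar e$ be their averages over $i$. Two applications of the Cauchy--Schwarz inequality give $|g_i'|\le2\sqrt{g_ie_i}$ and then $|\bar g'|\le2\sqrt{\bar g\bar e}$. Thus $u=\sqrt{\bar g}$ belongs to $H^1_0(J)$ and satisfies $(u')^2\le\bar e$. It is admissible, because $\frac1n\sum_i|x_i|^p<1$ on $K_n$. Hence $n\Lambda\le\int|\nabla w|^2$.

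\item \emph{Upper bound on the eigenvalue.} Let $\delta>0$. By dilation and approximation, there is $u\in C_c^\infty(J)$ with $\int u^2=1$, $\int(u')^2\le\Lambda+\delta$, and $m\coloneqq\int|t|^pu^2<1$. Choose a Lipschitz function $\chi:\R\to[0,1]$ which equals $1$ near $m$ and has compact support in $(-\infty,1)$. The function
\[
w(x)=\chi\Big(\frac1n\sum_{i=1}^n|x_i|^p\Big)\prod_{i=1}^nu(x_i)
\]
belongs to $H^1_0(K_n)$, and $\|w\|_2\to1$ by the law of large numbers. The gradient of the first factor is $O(n^{-1/2})$ on the support of the product. Hence $\|\nabla w\|_2\le\sqrt{n(\Lambda+\delta)}+O(n^{-1/2})$, and $\limsup_n\lambda(K_n)/n\le\Lambda+\delta$.

\item \emph{The Cheeger constant.} The convex set $K_n$ contains $(0,1)^n$, and so it contains a ball of radius $1/2$. For every $s\in(0,1)$, Theorems \ref{th:known}(1) and \ref{th:convex} give
\[
(1-s)^2\lambda(K_n)-\frac{4\pi^2}{s^2}\le\frac{h(K_n)^2}4\le\lambda(K_n).
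\]
Divide by $n$, and send $n\to\infty$ and then $s\to0$.\qedhere
\end{itemize}
\end{proof}

\begin{example}
For $p=2$ and $J=\R$, the uncertainty principle gives $\Lambda=1/4$, in agreement with the exact value $n$ of the Cheeger constant of the unit ball. For $p=1$, let $\alpha$ be the lowest Dirichlet eigenvalue of $-\mathrm d^2/\mathrm dt^2+|t|$ on $J$. By scaling, $\alpha=\min_{m>0}(\Lambda m^{-2}+m)$, so that $\Lambda=4\alpha^3/27$. Therefore
\[
h(B^n_{1,J})=\big(4(\alpha/3)^{3/2}+o(1)\big)\,n^{3/2}.
\]
For the cross-polytope, $J=\R$ and $-\alpha=-1.0187\ldots$ is the first zero of the derivative of the Airy function. For the simplex $\{x_i>0,\ \sum_ix_i<1\}$, $J=(0,\infty)$ and $-\alpha=-2.3381\ldots$ is the first zero of the Airy function itself. In the latter case, the lower bound $4\alpha^3n^3/27$ on the eigenvalue appears in work of G\'orecki and Demkowicz-Dobrza\'nski on quantum phase estimation \cite{gorecki}, and Theorem \ref{th:lp} shows that it is asymptotically attained.
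\end{example}

\end{document}
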